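\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cU{{\mathcal U}}
\def\rH{{\mathrm H}}
\def\CH{\mathrm{CH}}
\def\Cor{\mathrm{Cor}}
\def\Newt{\mathrm{Newt}}
\def\one{{\mathbf 1}}

\title[Quadric fibrations over products]{Stable irrationality of quadric fibrations over products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $a+b\geq2$ and $n\geq3$, a very general hypersurface of
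multidegree $(2,\ldots,2)$ in $(\bP^1)^a\times(\bP^2)^b\times\bP^n$ is stably
rational if and only if $n\geq2^{a+2b}$. Thus the Tsen--Lang bound is sharp
already in the smallest possible degree. We prove a corresponding statement for
double covers, and an asymptotically sharp bound for factors of larger
dimension. The ground field is uncountable and algebraically closed, of
characteristic different from $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Throughout, $k$ is an uncountable algebraically closed field with
$\mathrm{char}(k)\neq2$. A $k$-variety is {\em stably rational} if its product
with some projective space is birational to a projective space. Let $S$ be a
rational variety of dimension $m$, and let $X\to S$ be a fibration whose generic
fiber is a smooth quadric in $\bP^n$. If $n\geq2^m$, this quadric has a rational
point by the theorem of Tsen and Lang \cite{Lang}, so $X$ is rational. For a
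given family of such fibrations, one would like to know what happens below this
bound.

The known answers rest on the specialization method of Voisin and
Colliot-Th\'el\`ene--Pirutka \cite{Voisin,CTP}. We recall some of them, over
$\bC$. The basic example is a very general hypersurface of bidegree $(2,2)$ in
$\bP^2\times\bP^n$. It is stably irrational for $n=2$ by Hassett--Tschinkel
\cite{HT}, and for $n=3$ by Hassett--Pirutka--Tschinkel \cite{HPT}. So the
Tsen--Lang bound is sharp in this family. Schreieder \cite{SchDuke,SchSlopes}
showed that the bound cannot be improved over bases of any dimension, using
quadratic forms whose degrees grow with the dimension.

Hypersurfaces in products of projective spaces were studied further by
Nicaise--Ottem \cite{NO} and Fiammengo--L\"uders \cite{FL}. The work closest to
our setting is that of Liang--Xu \cite{LX}, who obstruct decompositions of the
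diagonal for many complete intersections in such products, including some with
an equation of multidegree $(2,\ldots,2)$. In a single projective space,
Hotchkiss \cite{Hotchkiss} and B\"ohning--von Bothmer--Pirutka--Zhang
\cite{BBPZ} recently obtained degree bounds that do not depend on the dimension.

In this paper we determine the exact threshold when the base is a product of
lines and planes.

\begin{theo}\label{thm:hyp}
Let $S=(\bP^1)^a\times(\bP^2)^b$ with $a+b\geq2$, and put $m=a+2b$. Let
$n\geq3$, and let $X\subset S\times\bP^n$ be a very general hypersurface of
multidegree $(d_1,\ldots,d_{a+b},2)$, where all $d_i\geq1$.

If $n\geq2^m$, or if some $d_i=1$, then $X$ is rational. In all other cases $X$
has no decomposition of the diagonal, and so it is neither stably nor retract
rational.
\end{theo}

Our second result concerns higher-dimensional relatives of the Verra fourfold,
which is the double cover of $\bP^2\times\bP^2$ branched in bidegree $(2,2)$.

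\begin{theo}\label{thm:double}
Let $S$ and $m$ be as in Theorem~\ref{thm:hyp}, with $(a,b)\neq(1,1)$. Let
$n\geq5$, and let $X$ be the double cover of $S\times\bP^n$ branched along a
very general divisor of multidegree $(d_1,\ldots,d_{a+b},2)$, where all $d_i$
are positive and even.

If $n\geq2^m-1$, then $X$ is rational. Otherwise $X$ has no decomposition of the
diagonal.
\end{theo}

When the factors of the base are large, sections appear long before the
Tsen--Lang bound. In this case we find the threshold asymptotically.

\begin{theo}\label{thm:large}
Let $s\geq2$ and $1\leq n_1\leq\cdots\leq n_s\leq\binom{n_1+1}{2}$. Let $X$ be a
very general hypersurface of multidegree $(2,\ldots,2)$ in
$\bP^{n_1}\times\cdots\times\bP^{n_s}\times\bP^n$. Then $X$ has no decomposition
of the diagonal if
\[
 \sum_{i=1}^s n_i<n<\prod_{i=1}^s\left(\binom{n_i+2}{2}-n_i\right),
\]
and $X$ is rational if $n\geq\prod_{i=1}^s\binom{n_i+2}{2}$.
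\end{theo}

For fixed $s$, the ratio of the two products tends to $1$ as $n_1\to\infty$.
Theorem~\ref{thm:hyp} also gives smooth families of Fano varieties with both
rational and stably irrational members, see Corollary~\ref{coro:family}. Our
method does not reach the Verra fourfold itself. The remaining cases are listed
in Remark~\ref{rema:open}.

\subsection*{Overview of the proof}

We specialize an open subset of $X$ to an affine quadric bundle over a torus. In
Section~\ref{sect:gen} we state the specialization method for zero-cycles on
open varieties, following Lange--Schreieder \cite{LS}.

In Section~\ref{sect:quadric} we construct the affine quadric bundle. Its
quadratic part is a subform of a Pfister form, as in the work of
Colliot-Th\'el\`ene--Ojanguren \cite{CTO} and Schreieder \cite{SchSlopes}. The
shape of its constant term, and the valuation estimate for that term, are taken
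from \cite[Section~3]{BBPZ}, which is closely related to \cite{Hotchkiss}. To
reach the Tsen--Lang bound, we need the leading part of the constant term to
occupy a single square class.

The constant term has degree greater than $2$ on some factor of $S$, except in
the simplest case. In Section~\ref{sect:deg} we lower its degree by forcing a
few coordinates of $\bP^n$ to specialize to monomials on $S$. This is a variant
of the degeneration along a Segre variety in \cite[Section~4]{BBPZ}. Each such
coordinate uses one square class and contributes one variable to the limiting
quadric, so no dimension is lost.

\section{Generalities}\label{sect:gen}

A smooth projective variety $X$ over an algebraically closed field has a
{\em decomposition of the diagonal} if
\[
 \Delta_X=[X\times x]+\Gamma\quad\text{in }\CH_{\dim X}(X\times X),
\]
where $x$ is a closed point and no component of $\Gamma$ dominates the first
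factor. In that case the degree map $\CH_0(X_E)\to\bZ$ is an isomorphism for
every field extension $E$. Stably rational and retract rational varieties have
such a decomposition \cite{CTP}, \cite[Lemma~2.4]{SchSlopes}.

In a smooth projective family, a decomposition of the diagonal of the geometric
generic fiber specializes to every geometric fiber; see
\cite{Voisin,CTP} and \cite[Proposition~2.1]{CL}. A very general fiber is
abstractly isomorphic to the geometric generic fiber. For the negative
statements of our theorems it therefore suffices to find {\em one} smooth member
without a decomposition of the diagonal, over some algebraically closed
extension of $k$.

Let $U$ be a scheme of finite type over an algebraically closed field $K$. We
call $U$ {\em obstructed} if there are a field $F\supset K$ and a smooth point
$x\in U(F)$ whose class in $\CH_0(U_F)$ is nonzero. The following lemma is a
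form of the method of \cite{SchDuke,LS}. We include its proof.

\begin{lemm}\label{lemm:spec}
Let $\cU$ be a flat affine scheme of finite type over $K[[\tau]]$ whose special
fiber $U$ is obstructed. Let $\Omega$ be an algebraic closure of
$K(\!(\tau)\!)$. Let $X$ be a smooth projective $\Omega$-variety of positive
dimension which contains $\cU_\Omega$ as an open subscheme. Then $X$ has no
decomposition of the diagonal.
\end{lemm}

\begin{proof}
Choose $F$ and $x$ as in the definition. By Hensel's lemma, $x$ lifts to a point
$\tilde x\in\cU(F[[\tau]])$.

Let $L\subset\Omega$ be a finite extension of $K(\!(\tau)\!)$. It is totally
ramified, so its valuation ring $\mathcal O_L$ is generated by a root of an
Eisenstein polynomial. Hence
\[
 R_L=F[[\tau]]\otimes_{K[[\tau]]}\mathcal O_L
\]
is a discrete valuation ring with residue field $F$. The union $E$ of the
fraction fields of the rings $R_L$ is a field containing $\Omega$.

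Suppose that $X$ has a decomposition of the diagonal. Since $\cU_\Omega$ is
affine, there is an $\Omega$-point of $X$ outside $\cU_\Omega$. On $X_E$ it is
rationally equivalent to $\tilde x$. Thus $[\tilde x]=0$ in $\CH_0(\cU_E)$, and
this already holds over $\mathrm{Frac}(R_L)$ for some $L$. The specialization
homomorphism
\[
 \CH_0(\cU_{\mathrm{Frac}(R_L)})\to\CH_0(U_F)
\]
of \cite[Section~20.3]{Fulton} does not require properness, and it sends
$[\tilde x]$ to $[x]$. This contradicts $[x]\neq0$.
\end{proof}

We also use two standard facts on Galois cohomology, over fields of
characteristic different from $2$ in which $-1$ is a square.
\begin{itemize}
\item If the Pfister form $\bigotimes_{j=1}^m\langle1,z_j\rangle$ is isotropic
over a field $L$, then the symbol $(z_1,\ldots,z_m)$ is zero in
$\rH^m(L,\bZ/2)$ \cite{EL}.
\item Let $L$ be the function field of a curve over $F$, and let
$\beta\in\rH^{m+1}(L,\bZ/2)$. Then
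\begin{equation}\label{eqn:rec}
 \sum_v\Cor_{\kappa(v)/F}(\partial_v\beta)=0,
\end{equation}
where $v$ runs over the normalized discrete valuations of $L$ that are trivial
on $F$ \cite[Proposition~2.2]{Rost}.
\end{itemize}

\section{An affine quadric bundle with a nontrivial zero-cycle}
\label{sect:quadric}

\subsection{Construction}

A {\em monomial} will mean a monomial in $z_1,\ldots,z_m$ with coefficient $1$.
Its {\em class} is its exponent modulo $2$, an element of $(\bZ/2)^m$. We call a
polynomial {\em separated} if it is a nonempty sum of monomials with pairwise
distinct classes. We write $\Newt(g)\subset\bR^m$ for the Newton polytope of a
polynomial $g$. Let $t$ be transcendental over $k$, and put
$K=\overline{k(t)}$.

\begin{prop}\label{prop:ref}
Let $\mu_1,\ldots,\mu_r,c,f$ be monomials, and let $G$ be a product of separated
polynomials. Assume the following conditions.
\begin{enumerate}
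\item[(i)] The classes of $\mu_1,\ldots,\mu_r,c$ are pairwise distinct.
\item[(ii)] The class of $f$ is the class of some $\mu_j$.
\item[(iii)] The exponent of $f$ lies in the interior of $\Newt(cG^2)$ in
$\bR^m$.
\end{enumerate}
Then the $K$-scheme
\[
 U=\Bigl\{\sum_{j=1}^r\mu_jT_j^2+t\,cG^2-f=0\Bigr\}
 \subset(\bG_{\mathrm m})^m\times\bA^r
\]
is obstructed.
\end{prop}

\subsection{Valuations}

The proof of the next lemma uses the argument of \cite[Section~3.2]{BBPZ}.

\begin{lemm}\label{lemm:val}
Let $L\supset K$ be a field which is complete for a discrete valuation $v$,
trivial on $K$. Let $(z,T)\in U(L)$, and suppose that
$\Pi=\bigotimes_j\langle1,z_j\rangle$ is anisotropic over $L$. Then $v(z_i)=0$
for all $i$, and $v(T_j)\geq0$ for all $j$.
\end{lemm}

\begin{proof}
Let $\nu_1,\ldots,\nu_l$ be monomials with distinct classes, evaluated at $z$.
Then $\langle\nu_1,\ldots,\nu_l\rangle$ is a subform of $\Pi$, so it is
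anisotropic. We claim that for all $a_1,\ldots,a_l\in L$,
\begin{equation}\label{eqn:min}
 v\Bigl(\sum_i\nu_ia_i^2\Bigr)=\min_i v(\nu_ia_i^2).
\end{equation}
Suppose that the minimum is attained at $i=1$, and that the sum $\Sigma$ has
larger valuation. By Hensel's lemma, $1-\Sigma/(\nu_1a_1^2)=e^2$ for some
$e\in L^\times$. Then $(ea_1,a_2,\ldots,a_l)$ is an isotropic vector, which is
impossible. This proves \eqref{eqn:min}.

Let $\omega$ be the linear function on $\bR^m$ with coefficients
$v(z_1),\ldots,v(z_m)$. We apply \eqref{eqn:min} to each separated factor of
$G$. The Newton polytope of a product is the sum of the Newton polytopes of the
factors, so
\[
 v(cG^2)=\min\{\omega(p):p\in\Newt(cG^2)\}.
\]
If $\omega\neq0$, then (iii) gives $v(f)>v(cG^2)$. Since $t$ is a square in $K$,
Hensel's lemma shows that $t\,cG^2-f=ce^2$ for some $e\in L^\times$. The
equation of $U$ then makes $\langle\mu_1,\ldots,\mu_r,c\rangle$ isotropic. By
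(i), this is impossible.

Hence $\omega=0$. The equation of $U$ now gives $v(\sum\mu_jT_j^2)\geq0$, and
\eqref{eqn:min} gives $v(T_j)\geq0$ for all $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ref}]
Write $\alpha$ for the symbol $(z_1,\ldots,z_m)$. For a field $F\supset K$ and a
closed point $P$ of $U_F$, put
\[
 \varphi(P)=\Cor_{F(P)/F}\bigl(\alpha(P)\bigr)\in\rH^m(F,\bZ/2),
\]
and extend $\varphi$ linearly to zero-cycles.

We first show that $\varphi$ factors through $\CH_0(U_F)$. Let $C\subset U_F$ be
a closed integral curve, let $L=F(C)$, and let $g\in L^\times$. We apply
\eqref{eqn:rec} to $\beta=(g)\cup\alpha_L$. A valuation $v$ with center $P\in C$
contributes
\[
 v(g)\,[\kappa(v):F(P)]\,\varphi(P),
\]
and these terms add up to $\varphi(\mathrm{div}\,g)$. If $v$ has no center on
$C$, then $\Pi$ is isotropic over the completion $L_v$, by
Lemma~\ref{lemm:val}. In that case $\alpha$ vanishes over $L_v$, so
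$\partial_v\beta=0$. It follows that $\varphi(\mathrm{div}\,g)=0$.

It remains to find a smooth point on which $\varphi$ is nonzero. We specialize
$t$, as in \cite[Section~6]{SchSlopes}. By (ii), we may assume that
$f=\mu_1e^2$ with $e\in k(z)^\times$. Put
\[
 \theta=\sqrt{1-t\,cG^2/f},\qquad F=K(z_1,\ldots,z_m)(\theta).
\]
Then $T=(e\theta,0,\ldots,0)$ defines a point $x\in U(F)$. It is a smooth point
because $T_1\neq0$, and $\varphi(x)=\alpha_F$.

If $\alpha_F=0$, then $\alpha$ vanishes over $E(z)(\theta)$ for some finite
extension $E$ of $k(t)$. A place of $E$ above $t=0$ gives an embedding
$E(z)\subset k(z)(\!(\pi)\!)$. By Hensel's lemma, it extends to $E(z)(\theta)$.
However, $\alpha$ is nonzero over $k(z)$, since its iterated residue is $1$, and
the map
\[
 \rH^m(k(z),\bZ/2)\to\rH^m(k(z)(\!(\pi)\!),\bZ/2)
\]
is injective. Thus $\varphi(x)\neq0$, and $[x]\neq0$ in $\CH_0(U_F)$.
\end{proof}

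\section{Degeneration in multidegree $(2,\ldots,2)$}\label{sect:deg}

Let $S=\bP^{n_1}\times\cdots\times\bP^{n_s}$ and $m=\sum n_i$. The affine
coordinates $z_1,\ldots,z_m$ on $S$ fall into $s$ blocks, one for each factor. A
polynomial in $z$ is {\em admissible} if it has degree at most $2$ in each
block. The number of admissible squarefree monomials is
\[
 \kappa=\prod_{i=1}^s\left(1+n_i+\binom{n_i}{2}\right)
       =\prod_{i=1}^s\left(\binom{n_i+2}{2}-n_i\right).
\]
In particular, $\kappa=2^m$ if all $n_i\leq2$.

Let $\ell_i$ be $1$ plus the sum of the variables in the $i$th block. This
polynomial is separated, and its Newton polytope is the standard simplex
$\Delta_i$ of that block. We put
\[
 Z=z_1\cdots z_m,\qquad \one=(1,\ldots,1)\in\bR^m.
\]
Finally, $y_1,\ldots,y_n$ are affine coordinates on $\bP^n$, and $y_0=1$.

\subsection{Strategy}

We want to realize $t\,cG^2-f$ by a polynomial which is quadratic in $y$ and has
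admissible coefficients. For a monomial $A$, a dominant term
$\mu\,(y_1-Ay_0)^2$ in the equation forces $y_1$ to specialize to $A$. We may
then write $y_1$ in place of $A$ in the constant term.

The price is that $\mu A^2$ must be admissible. We arrange this by taking $\mu$
from blocks which do not occur in $A$. This is where we use that $S$ has at
least two factors.

\subsection{Towers of monomials}

A {\em tower} of length $q\geq0$ consists of monomials
$Y_0=1,Y_1,\ldots,Y_q$ and distinct squarefree monomials
$\mu_1,\ldots,\mu_q\neq1$ with the following property. For each $j\geq1$, there
are an index $p(j)<j$ and a monomial $A_j$ such that
\[
 Y_j=A_jY_{p(j)},\qquad \mu_jA_j^2\ \text{is admissible}.
\]
A polynomial in $z$ is {\em representable} if it is a sum of terms $gY_iY_j$
with $g$ admissible and $0\leq i,j\leq q$.

\begin{prop}\label{prop:deg}
Consider a tower of length $q$, an admissible squarefree monomial
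$c\notin\{\mu_1,\ldots,\mu_q\}$, a monomial $f$, and a product $G$ of separated
polynomials. Assume the following conditions.
\begin{enumerate}
\item[(a)] The polynomials $cG^2$ and $f$ are representable.
\item[(b)] The squarefree part of $f$ is admissible and different from $c$.
\item[(c)] The exponent of $f/c$ lies in the interior of $\Newt(G^2)$.
\end{enumerate}
Let $d_1,\ldots,d_s\geq2$, and let $D\subset S\times\bP^n$ be a very general
divisor of multidegree $(d_1,\ldots,d_s,2)$. Then the following statements hold.
\begin{enumerate}
\item If $q<n\leq\kappa-1$, then $D$ has no decomposition of the diagonal.
\item If $q<n\leq\kappa-2$, $c\neq1$, and all $d_i$ are even, then the double
cover branched along $D$ has no decomposition of the diagonal.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove (1). Since $q<n\leq\kappa-1$, we can extend
$\mu_1,\ldots,\mu_q$ to a list $\mu_1,\ldots,\mu_n$ of distinct admissible
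squarefree monomials which omits $c$ and contains the squarefree part of $f$.
Put
\[
 h_j=y_j-A_jy_{p(j)}\quad(j\leq q),\qquad h_j=y_j\quad(j>q).
\]
By (a), there is a polynomial $\Phi(z,y_1,\ldots,y_q)$ over $K$, of degree at
most $2$ in $y$ and with admissible coefficients, such that
\[
 \Phi(z,Y_1,\ldots,Y_q)=t\,cG^2-f.
\]
Let $J$ be a general polynomial over $K$ of degree at most $d_i$ in the $i$th
block and at most $2$ in $y$. Define
\begin{equation}\label{eqn:family}
 P_\tau=\sum_{j=1}^n\mu_jh_j^2+\tau^2\Phi+\tau^3J.
\end{equation}
By the definition of a tower, each $\mu_jh_j^2$ has admissible coefficients. So
$P_\tau$ homogenizes to a form of multidegree $(d_1,\ldots,d_s,2)$. Let $X$ be
its zero locus over $\Omega=\overline{K(\!(\tau)\!)}$. As $J$ varies, these
forms are Zariski dense in the space of all forms of this multidegree over
$\Omega$. Hence $X$ is smooth for general $J$.

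The substitution $h_j=\tau T_j$ is a triangular change of the coordinates $y_j$,
invertible over $\Omega$. It expresses each $y_j$ as a polynomial in $z$ and
$\tau T$, and $y_j\equiv Y_j$ modulo $\tau$ for $j\leq q$. Therefore
$\tau^{-2}P_\tau$ is a polynomial in $z,T,\tau$, and
\[
 \tau^{-2}P_\tau\equiv\sum_{j=1}^n\mu_jT_j^2+t\,cG^2-f\pmod\tau.
\]
Its zero locus $\cU\subset(\bG_{\mathrm m})^m\times\bA^n$ is flat over
$K[[\tau]]$, and $\cU_\Omega$ is open in $X$. The special fiber is obstructed by
Proposition~\ref{prop:ref}. By Lemma~\ref{lemm:spec}, $X$ has no decomposition
of the diagonal. As recalled in Section~\ref{sect:gen}, this proves (1).

For (2), put $\mu_0=1$. Since $q<n\leq\kappa-2$ and $c\neq1$, we can choose the
list $\mu_0,\ldots,\mu_n$ with the same properties as before. Define $P_\tau$ by
\eqref{eqn:family}. The double cover $w^2+P_\tau=0$ is smooth. Substitute
$w=\tau T_0$ and $h_j=\tau T_j$, and divide by $\tau^2$. The special fiber
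becomes
\[
 \sum_{j=0}^n\mu_jT_j^2+t\,cG^2-f=0,
\]
and we conclude in the same way.
\end{proof}

\subsection{Hypersurfaces}

For $S=(\bP^1)^a\times(\bP^2)^b$, we write $u_1,\ldots,u_a$ for the coordinates
on the lines, and $x_j,x_j'$ for those on the $j$th plane. We put
\[
 V=x_1'\cdots x_b',
\]
and we let $\mathbf v$ be the exponent of $V$. The point
$\one-\frac12\mathbf v$ has coordinate $1$ on each line and coordinates
$(1,\frac12)$ on each plane. Hence
\begin{equation}\label{eqn:interior}
 \one-\tfrac12\mathbf v\ \text{ lies in the interior of }\
 \prod_{i=1}^s2\Delta_i.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
If some $d_i=1$, then the equation of $X$ is linear in the $i$th block, and $X$
is rational. If $n\geq2^m$, then $X$ is rational by the Tsen--Lang theorem. We
now assume that all $d_i\geq2$ and $3\leq n\leq2^m-1$. We apply
Proposition~\ref{prop:deg}(1) with
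\[
 c=1,\qquad f=Z.
\]
The monomial $Z$ is admissible, so it is representable and (b) holds.

If $b=0$, take the tower of length $0$ and $G=\prod\ell_i$. Then $G^2$ is
admissible, and (c) is \eqref{eqn:interior}.

If $b\geq1$, take the tower given by the following table.
\[
\begin{array}{|c|c|c|}
\hline
 & Y_1,\ldots,Y_q & \mu_1,\ldots,\mu_q\\ \hline
 a\geq1 & V & u_1\\ \hline
 a=0 & x_1',\ V & x_2,\ x_1\\ \hline
\end{array}
\]
In the second row $b\geq2$, and $Y_2=(x_2'\cdots x_b')\,Y_1$. Put
\[
 G=(1+V)\prod_{i=1}^s\ell_i.
\]
Then $G^2=(Y_0+Y_q)^2\prod\ell_i^2$ is representable, and
\[
 \Newt(G^2)=[0,2\mathbf v]+\prod_{i=1}^s2\Delta_i.
\]
So (c) follows from \eqref{eqn:interior}. In every case $q\leq2<n$, and the
proposition applies.
\end{proof}

\begin{exam}
For $S=\bP^2\times\bP^2$ and $n=15$, the family \eqref{eqn:family} is
\begin{multline*}
 P_\tau=x_2(y_1-x_1')^2+x_1(y_2-x_2'y_1)^2+\sum_{j=3}^{15}\mu_jy_j^2\\
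 +\tau^2\bigl(t\,\ell_1^2\ell_2^2(1+y_2)^2-x_1x_1'x_2x_2'\bigr)+\tau^3J.
\end{multline*}
Here $\mu_3,\ldots,\mu_{15}$ are the squarefree monomials other than
$1,x_1,x_2$. For $n=16$, every general member is rational.
\end{exam}

The following consequence extends the example of \cite{HPT}, which is the case
$b=1$, $n=3$.

\begin{coro}\label{coro:family}
Let $b\geq2$ and $2b<n<4^b$. The smooth complex hypersurfaces of multidegree
$(2,\ldots,2)$ in $(\bP^2)^b\times\bP^n$ are Fano varieties. Some of them are
rational, while a very general one is not stably rational.
\end{coro}

\begin{proof}
The anticanonical class has multidegree $(1,\ldots,1,n-1)$, so it is ample. In
homogeneous coordinates, consider a general member of the form
\[
 y_0\sum_{j=1}^ng_jy_j+\sum_{1\leq i\leq j\leq n}g_{ij}y_iy_j=0.
\]
It contains the section $S\times\{[1:0:\cdots:0]\}$, so it is rational. It is
smooth away from this section by Bertini's theorem. It is smooth along the
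section because $n>\dim S$, so that $g_1,\ldots,g_n$ have no common zero. The
last assertion follows from Theorem~\ref{thm:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $Y_j=z_1\cdots z_j$ for $1\leq j\leq m$, so that $A_j=z_j$. If $z_j$ belongs
to the $i$th block, let $\mu_j$ be a squarefree monomial of degree $1$ or $2$ in
the block $i+1$, with indices taken modulo $s$. There are
$\binom{n_{i+1}+1}{2}\geq n_i$ such monomials, so we can choose all the $\mu_j$
distinct. This is a tower of length $m$. Put
\[
 c=1,\qquad G=(1+Z)\prod_{i=1}^s\ell_i,\qquad f=z_1Z^2.
\]
Since $Z=Y_m$, condition (a) holds. The squarefree part of $f$ is $z_1$, which
gives (b). Let $\mathbf e_1$ be the exponent of $z_1$. The exponent of $f$ is
\[
 (2-\varepsilon)\one+(\varepsilon\one+\mathbf e_1).
\]
For small $\varepsilon>0$, the first summand lies in $[0,2\cdot\one]$, and the
second lies in the interior of $\prod2\Delta_i$. This gives (c). The first
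assertion now follows from Proposition~\ref{prop:deg}(1).

For the second assertion, expand the equation of $X$ in the monomials on $S$.
The coefficients are $\prod\binom{n_i+2}{2}$ quadratic forms on $\bP^n$. If $n$
is at least this number, they have a common zero. Then $X\to S$ has a section,
and $X$ is rational.
\end{proof}

\subsection{Double covers}

Here the variable $w$ occupies the trivial class, so we need $c\neq1$. We take
$c$ from the first block. Then $c\,\ell_1^2$ is not admissible, and we replace
$\ell_1$ by a sum of members of the tower.

\begin{proof}[Proof of Theorem~\ref{thm:double}]
The generic fiber of $X\to S$ is a smooth quadric in $\bP^{n+1}$. Hence $X$ is
rational if $n\geq2^m-1$.

Assume that $5\leq n\leq2^m-2$. We choose a tower and a polynomial $\Lambda$ as
follows, where $V'=x_2'\cdots x_b'$.
{\small
\[
\begin{array}{|c|c|c|c|}
\hline
 & Y_1,\ldots,Y_q & \mu_1,\ldots,\mu_q & \Lambda\\ \hline
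 a\geq2,\ b=0 & u_1 & u_2 & 1+u_1\\ \hline
 a\geq2,\ b\geq1 & u_1,\ V & u_2,\ u_1u_2 & 1+u_1+V\\ \hline
 a=1,\ b\geq2 & u_1,\ x_1',\ V & x_1,\ x_2,\ u_1x_1 & 1+u_1+V\\ \hline
 a=0,\ b\geq2 & x_1,\ x_1',\ x_1x_1',\ V' & x_2,\ x_2',\ x_2x_2',\ x_1'
   & Y_0+\cdots+Y_4\\ \hline
\end{array}
\]
}%
In the last two rows we take $p(3)=2$. All other $p(j)$ are $0$. In each case
$\mu_j$ and $A_j$ involve different blocks, and $A_j$ has degree at most $1$ in
each block. So these are towers. Moreover, $\Lambda$ is separated and is a sum
of members of the tower. Put
\[
 c=Y_1,\qquad G=\Lambda\prod_{i=2}^s\ell_i,\qquad f=cZ.
\]
Then $c\notin\{1,\mu_1,\ldots,\mu_q\}$. The polynomial $c\prod_{i\geq2}\ell_i^2$
is admissible, and $f=ZY_0Y_1$. This gives (a). The squarefree part of $f$ is
$Z/c$, which is admissible and different from $c$. This gives (b).

It remains to check (c). Let $\mathbf w$ be the exponent of $V$ in the first
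three rows, and of $V'$ in the last row. It has no component in the first block.
Let $B$ be the unit cube of the first block, which is a segment or a square.
Then $\Newt(\Lambda)$ is the convex hull of $B$ and $\mathbf w$. Hence
\[
 \Newt(G^2)\supset\tfrac12\mathbf w+
 \Bigl(\tfrac32B\times\prod_{i=2}^s2\Delta_i\Bigr).
\]
The first block of $\one$ lies in the interior of $\frac32B$. On the other
blocks $\mathbf w$ agrees with $\mathbf v$, so \eqref{eqn:interior} applies.
Thus $\one$ is an interior point of $\Newt(G^2)$, which is (c). Since
$q\leq4<n$, Proposition~\ref{prop:deg}(2) completes the proof.
\end{proof}

\begin{rema}\label{rema:open}
The proofs use only that $n>q$. So Theorem~\ref{thm:hyp} also holds for $n=2$ if
$a\geq1$. Theorem~\ref{thm:double} also holds for $n=4$ if $a\geq1$, and for
$n=3$ if $a\geq2$.

We do not treat the other small values of $n$, the double covers over
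$S=\bP^1\times\bP^2$, or the values of $n$ between the two products in
Theorem~\ref{thm:large}. The construction also gives nothing for the Verra
fourfold. Over $S=\bP^2$ no tower contains a nonconstant monomial, and the
triangle $2\Delta_1$ has no interior lattice point.
\end{rema}

\begin{thebibliography}{BBPZ26}

\bibitem[BBPZ26]{BBPZ}
C.~B\"ohning, H.-C. Graf von Bothmer, A.~Pirutka, and Z.~Zhang.
Stable irrationality of quartic hypersurfaces. arXiv:2611.15702, 2026.

\bibitem[CL17]{CL}
A.~Chatzistamatiou and M.~Levine.
Torsion orders of complete intersections.
{\em Algebra Number Theory}, 11:1779--1835, 2017.

\bibitem[CTO89]{CTO}
J.-L. Colliot-Th\'el\`ene and M.~Ojanguren.
Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et
Mumford. {\em Invent. Math.}, 97:141--158, 1989.

\bibitem[CTP16]{CTP}
J.-L. Colliot-Th\'el\`ene and A.~Pirutka.
Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable.
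{\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 49:371--397, 2016.

\bibitem[EL72]{EL}
R.~Elman and T.~Y. Lam.
Pfister forms and $K$-theory of fields. {\em J. Algebra}, 23:181--213, 1972.

\bibitem[FL26]{FL}
E.~Fiammengo and M.~L\"uders.
On the diagonal of low bidegree hypersurfaces. arXiv:2601.15409, 2026.

\bibitem[Ful98]{Fulton}
W.~Fulton. {\em Intersection theory}. Springer, second edition, 1998.

\bibitem[Hot26]{Hotchkiss}
J.~Hotchkiss.
The rationality problem for hypersurfaces of degree at least five.
arXiv:2610.10509, 2026.

\bibitem[HPT18]{HPT}
B.~Hassett, A.~Pirutka, and Yu.~Tschinkel.
Stable rationality of quadric surface bundles over surfaces.
{\em Acta Math.}, 220:341--365, 2018.

\bibitem[HT19]{HT}
B.~Hassett and Yu.~Tschinkel.
On stable rationality of Fano threefolds and del Pezzo fibrations.
{\em J. Reine Angew. Math.}, 751:275--287, 2019.

\bibitem[Lan52]{Lang}
S.~Lang. On quasi algebraic closure. {\em Ann. of Math.}, 55:373--390, 1952.

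\bibitem[LS24]{LS}
J.~Lange and S.~Schreieder.
On the rationality problem for low degree hypersurfaces. arXiv:2409.12834, 2024.

\bibitem[LX26]{LX}
J.~Liang and S.~Xu.
Decompositions of the diagonal of complete intersections in products of
projective spaces. arXiv:2611.18966, 2026.

\bibitem[NO22]{NO}
J.~Nicaise and J.~C. Ottem.
Tropical degenerations and stable rationality.
{\em Duke Math. J.}, 171:3023--3075, 2022.

\bibitem[Ros96]{Rost}
M.~Rost. Chow groups with coefficients. {\em Doc. Math.}, 1:319--393, 1996.

\bibitem[Sch19a]{SchDuke}
S.~Schreieder. On the rationality problem for quadric bundles.
{\em Duke Math. J.}, 168:187--223, 2019.

\bibitem[Sch19b]{SchSlopes}
S.~Schreieder. Stably irrational hypersurfaces of small slopes.
{\em J. Amer. Math. Soc.}, 32:1171--1199, 2019.

\bibitem[Voi15]{Voisin}
C.~Voisin. Unirational threefolds with no universal codimension 2 cycle.
{\em Invent. Math.}, 201:207--237, 2015.

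\end{thebibliography}

\end{document}
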